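\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\dd}{\partial}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ddbar}{\sqrt{-1}\partial\dbar}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Type I singularities by the maximum principle]
{Type I Singularities of the K\"ahler--Ricci Flow on
$\BC P^m$-Bundles by the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Xiao and, independently, Fong and Tran proved that the Calabi-symmetric
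K\"ahler--Ricci flow on a $\BC P^m$-bundle over a product of
K\"ahler--Einstein manifolds has a Type~I singularity. We give a short
direct proof, based on three applications of the maximum principle on a
fixed interval. It treats fiber collapse and contraction together and
uses no blow-up argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hamilton's Ricci flow \cite{Ham82} preserves the K\"ahler condition, and
its study on K\"ahler manifolds goes back to Cao \cite{Cao85}. In the
program of Song and Tian \cite{ST17}, its finite-time singularities are
expected to carry out the contractions and fibrations of birational
geometry. A first question about such a singularity is how fast the
curvature grows.

A singularity at time $T$ has Type~I when $(T-t)|\Rm|$ stays bounded. In
that case suitable rescalings converge to a nontrivial shrinking soliton
\cite{EMT11}. For the scalar curvature, the corresponding bound is due
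to Perelman in the Fano case \cite{SeT08}, and Jian and Song \cite{JS26}
have recently proved it on every compact K\"ahler manifold, using
Bamler's compactness theory. For the full curvature tensor it can fail,
even with a large symmetry group \cite{LTZ24}.

Calabi's ansatz \cite{Cal82} reduces the flow to an equation in one
space variable. Feldman, Ilmanen and Knopf \cite{FIK03} used it to
construct shrinking solitons, and Song--Weinkove \cite{SW11} and
Song--Yuan \cite{SY12} used it to describe Gromov--Hausdorff limits at
the singular time. Type~I bounds were obtained by Fong \cite{Fon14} for
collapsing $\BC P^1$-bundles over one K\"ahler--Einstein manifold, by
Song \cite{Son15} for the blow-up of projective space at a point, and by
Fong and Tran \cite{FT26a} for $\BC P^1$-bundles over a product. These
proofs exclude a Type~II limit by means of a splitting theorem and
Perelman's noncollapsing theorem. Jian, Song and Tian \cite{JST23}
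treated fibers of higher dimension over a single factor, through their
estimates near Ricci vertices.

This paper gives an elementary proof of the following theorem, which
allows any fiber dimension and any number of factors.

\begin{thm}\label{main}
Let $N$ be a product of compact K\"ahler--Einstein manifolds
$N_1,\dots,N_r$, let $m\geq1$, and let
$X=\BP(\cO_N\oplus L^{\oplus m})$ be a $\BC P^m$-bundle as in
Section~\ref{bundle}. If $\omega(t)$, $0\leq t<T$, is the maximal
K\"ahler--Ricci flow on $X$ with a Calabi-symmetric initial metric, then
$T<\infty$, and there is a constant $C$ such that
\[
\sup_X|\Rm(\omega(t))|\leq\frac{C}{T-t}\qquad\text{for all }t\in[0,T).
\]
\end{thm}

This is \cite[Theorem 1.1]{Xia26}, where $m\geq2$ and the initial class
is taken to be rational. It was found independently by Fong and Tran
\cite[Theorem A]{FT26b}. Xiao applies the estimates of \cite{JST23} in
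the collapsing case and near the zero section. Elsewhere he shows that a
Type~II limit would be covered by the product of a cigar and a flat
factor. Fong and Tran show that a Type~II limit has nonnegative
bisectional curvature, and then apply Cao's theorem on eternal solutions
and the Deng--Zhu rigidity theorem for noncollapsed steady solitons.

We estimate the curvature directly. Let $y\in[0,1]$ be the moment map,
divided by the length of its range. The main observation is that the
derivative $u$ of a Ricci potential \emph{with respect to $y$} satisfies
a linear parabolic equation with no zeroth-order term and with an
explicit source. The maximum principle bounds $u$, and this controls
every curvature component except the radial one. For the radial
component we use the function $v=\Psi u'+\ell u$, where $\Psi$ is the
metric profile and $\ell$ is affine. Its equation contains the term
$-(v-\ell u)^2$, and $v=\ell u$ at both endpoints. Hence the bound for
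$u$ gives an upper bound for $v$. The opposite inequality for the radial
curvature comes from the usual lower bound for the scalar curvature. The
only other estimate needed is a linear upper barrier for $\Psi$.

Several ingredients come from earlier work. The reduction of the flow to
a fixed moment interval is due to Koiso \cite{Koi90} and was developed by
Guan \cite{Gua07} and Takahashi \cite{Tak15}; the derivative of the Ricci
potential in this coordinate appears, for a fixed metric, in
\cite[Section 4]{Tak15}. The function $v$ is the quantity
$\Delta f+|\nabla f|^2$ that Hamilton used on surfaces \cite{Ham88} (see
Remark~\ref{potential}), and its estimate is in the spirit of
Aronson--B\'enilan \cite{AB79} and Li--Yau \cite{LY86}. The formulas and
elementary bounds of Section~\ref{ansatz} have counterparts in
\cite[Section 3]{Xia26}, and the integration in Lemma~\ref{mixed} is a
first-order version of one in \cite[Section 4.2]{Xia26}. We prove all of
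them here.

Section~\ref{pre} lists the standard facts that we use.
Section~\ref{ansatz} sets up the ansatz and proves the barrier.
Section~\ref{typeI} estimates $u$ and $v$ and deduces
Theorem~\ref{main}.

\section{Preliminaries}\label{pre}

On a compact K\"ahler manifold, the flow $\dd_t\omega=-\Ric(\omega)$ has
a unique maximal solution for each initial metric \cite{Ham82,Cao85}. Its
scalar curvature satisfies $(\dd_t-\Delta)R=|\Ric|^2\geq0$, so
\begin{equation}\label{Rlower}
R(\omega(t))\geq\min R(\omega(0)).
\end{equation}
If $\Phi$ is a local K\"ahler potential, the curvature tensor is
\begin{equation}\label{Rformula}
R_{i\bar jk\bar l}=-\Phi_{i\bar jk\bar l}
+g^{p\bar q}\,\Phi_{ik\bar q}\,\Phi_{p\bar j\bar l}.
\end{equation}
We also need the maximum principle for an equation that degenerates at
the ends of an interval. A prime denotes $\dd_y$.

\begin{lemma}\label{mp}
Let $f,a,b,Q$ be smooth functions of $(y,s)\in[0,1]\times[0,S)$ with
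$f_s=af''+bf'+Q$. Suppose that $a\geq0$, $a(0,s)=a(1,s)=0$ and
$b(0,s)\geq0\geq b(1,s)$. Then
\[
|f(y,s)|\leq\max|f(\cdot,0)|+\int_0^s\max|Q(\cdot,\sigma)|\,d\sigma.
\]
\end{lemma}

\begin{proof}
At a spatial maximum of $f$ we have $af''+bf'\leq0$. At an endpoint this
follows from the signs of $b$ and $f'$. Therefore, for $\varepsilon>0$ and
$s_1<S$, the function $f-\int_0^s\max|Q|-\varepsilon s$ can attain its
maximum over $[0,1]\times[0,s_1]$ only at $s=0$. Let $\varepsilon\to0$,
and argue in the same way for $-f$.
\end{proof}

\section{Ansatz}\label{ansatz}

\subsection{The Bundle and Its Calabi-Symmetric Metrics}\label{bundle}

For $k=1,\dots,r$, let $(N_k,\omega_k)$ have complex dimension $n_k$ and
satisfy $\Ric(\omega_k)=\lambda_k\omega_k$. Let $(L_k,h_k)$ be a
Hermitian holomorphic line bundle on $N_k$ with
$\ddbar\log h_k=q_k\omega_k$. The constants $\lambda_k$ and $q_k$ may
have any sign. Let $(L,h)$ be the tensor product of the pullbacks of the
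$(L_k,h_k)$ to $N$, and put $X=\BP(\cO_N\oplus L^{\oplus m})$ and
$n=\dim_{\BC}N$.

Removing the zero section $P_0$ and the divisor at infinity $D_\infty$
leaves a $\BC^*$-bundle $X_0$ over $\BC P^{m-1}\times N$. We regard
$\BC P^{m-1}$ as one more factor:
\[
(N_0,\omega_0)=(\BC P^{m-1},\omega_{FS}),\quad n_0=m-1,\quad
\lambda_0=m,\quad q_0=1,\quad a_0=0.
\]
The initial metric of the flow will always be written $\omega(0)$. If
$\xi$ denotes the fiber coordinates of $L^{\oplus m}$, the function
$\rho=\log(h|\xi|^2)$ on $X_0$ satisfies
$\ddbar\rho=\sum_{k=0}^rq_k\omega_k$.

A K\"ahler metric on $X$ is \emph{Calabi-symmetric} if on $X_0$ it has
the form
\begin{equation}\label{calabi}
\omega=\sum_{k=1}^ra_k\omega_k+\ddbar\varphi(\rho)
=\Theta\sqrt{-1}\,\dd\rho\wedge\dbar\rho+\sum_{k=0}^rd_k\omega_k,
\end{equation}
where the $a_k$ are constants,
\[
x=\varphi_\rho,\qquad\Theta=\varphi_{\rho\rho},\qquad d_k=a_k+q_kx,
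\]
and $\varphi$ satisfies the closing conditions of \cite{Cal82}: $\varphi$
is a smooth function of $e^\rho$ up to $e^\rho=0$, and, for some constant
$B$, $\varphi-B\rho$ is a smooth function of $e^{-\rho}$ up to
$e^{-\rho}=0$.

Positivity of $\omega$ on $X$ means that $\Theta>0$, that these two
functions have positive derivative at $0$, and that
\[
a_k>0,\qquad b_k:=a_k+q_kB>0\qquad(k=1,\dots,r).
\]
Thus $x$ increases from $0$ to $B>0$. At either end, $x$ is a smooth
function of $\sigma=e^{\pm\rho}$ with nonzero derivative, and
$\Theta=\pm\sigma\,dx/d\sigma$. So $\Theta$ is a smooth function of
$x\in[0,B]$, with
\begin{equation}\label{bc}
\Theta(0)=\Theta(B)=0,\qquad\Theta_x(0)=1,\qquad\Theta_x(B)=-1.
\end{equation}

\subsection{Computation of the Curvature}

Set
\[
p=\prod_{k=0}^rd_k^{n_k},\qquad
H_k=\frac{q_k\Theta}{d_k}\quad(k=0,\dots,r).
\]
Let $\psi_k(z_k)$ be local K\"ahler potentials for the $\omega_k$. Since
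$\rho-\sum q_k\psi_k$ is pluriharmonic, we can choose a local holomorphic
fiber coordinate $w$ on $X_0$ such that
\[
\rho=w+\bar w+\sum_{k=0}^rq_k\psi_k(z_k).
\]
By \eqref{calabi}, the volume form is a constant multiple of
$p\Theta\sqrt{-1}\,dw\wedge d\bar w\wedge\prod_k\omega_k^{n_k}$. Hence
\begin{equation}\label{ric}
\Ric(\omega)=\sum_{k=1}^r(\lambda_k-mq_k)\omega_k
-\ddbar\bigl(\log(p\Theta)-m\rho\bigr).
\end{equation}

In the next lemma, Greek indices label the coordinates of
$N_0\times\dots\times N_r$, and $q_\alpha,d_\alpha,H_\alpha$ refer to the
factor containing the coordinate $z^\alpha$. We write $\widehat R$ for
the curvature of the product metric $\sum_{k=0}^r\omega_k$, in a unitary
frame adapted to the factors.

\begin{lemma}\label{curv}
At each point of $X_0$ there is a unitary frame for $\omega$ in which
\begin{gather*}
R_{w\bar ww\bar w}=-\Theta_{xx},\qquad
R_{w\bar w\alpha\bar\beta}=-(H_\alpha)_x\,\delta_{\alpha\beta},\\
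R_{\alpha\bar\beta\gamma\bar\nu}
=\frac{\widehat R_{\alpha\bar\beta\gamma\bar\nu}}{d_\alpha}
-\frac{q_\alpha q_\gamma\Theta}{d_\alpha d_\gamma}
(\delta_{\alpha\beta}\delta_{\gamma\nu}
+\delta_{\alpha\nu}\delta_{\gamma\beta}).
\end{gather*}
Every component not obtained from these by the K\"ahler symmetries
vanishes.
\end{lemma}

\begin{proof}
Use normal coordinates on each factor, centered at the given point, and
potentials $\psi_k=|z_k|^2+O(|z_k|^4)$. Then
$\Phi=\varphi(\rho)+\sum a_k\psi_k$ is a potential for $\omega$, and
$\dd_\rho=\Theta\dd_x$. At $z=0$ the metric is diagonal, with
$\Phi_{w\bar w}=\Theta$ and $\Phi_{\alpha\bar\alpha}=d_\alpha$. Up to
symmetry and conjugation, the only derivatives in \eqref{Rformula} that
can be nonzero there are
\begin{gather*}
\Phi_{ww\bar w}=\Theta\Theta_x,\qquad
\Phi_{w\alpha\bar\beta}=q_\alpha\Theta\,\delta_{\alpha\beta},\\
\Phi_{w\bar ww\bar w}=\Theta(\Theta\Theta_x)_x,\qquad
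\Phi_{w\bar w\alpha\bar\beta}
=q_\alpha\Theta\Theta_x\,\delta_{\alpha\beta},\\
\Phi_{\alpha\bar\beta\gamma\bar\nu}
=-d_\alpha\widehat R_{\alpha\bar\beta\gamma\bar\nu}
+q_\alpha q_\gamma\Theta(\delta_{\alpha\beta}\delta_{\gamma\nu}
+\delta_{\alpha\nu}\delta_{\gamma\beta}).
\end{gather*}
Substitute these in \eqref{Rformula}, and pass to the frame
$\Theta^{-1/2}\dd_w$, $d_\alpha^{-1/2}\dd_\alpha$.
\end{proof}

\subsection{The Flow on a Fixed Interval}

From now on $\omega(t)$, $0\leq t<T$, is the flow of Theorem~\ref{main}.
It is well known that the ansatz is preserved. We include the argument,
since the factors $N_k$ need not be homogeneous.

\begin{prop}\label{flow}
Each $\omega(t)$ is Calabi-symmetric, with
\[
a_k(t)=a_k(0)-(\lambda_k-mq_k)t,\qquad B(t)=B(0)-(m+1)t.
\]
In particular $T<\infty$. The profile $\Theta$ is smooth in $(x,t)$ up to
the endpoints, and at fixed $\rho$,
\begin{equation}\label{xt}
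\dd_tx=\Theta_x+\sum_{k=0}^rn_kH_k-m.
\end{equation}
\end{prop}

\begin{proof}
Put $\widehat\omega(t)=\omega(0)-t\Ric(\omega(0))$. Then
$\omega(t)=\widehat\omega(t)+\ddbar\phi$, where $\phi$ is the unique
solution of
\[
\phi_t=\log\frac{(\widehat\omega(t)+\ddbar\phi)^{n+m}}{\omega(0)^{n+m}},
\qquad\phi(\cdot,0)=0.
\]
Let $\chi$ be the initial value of $\log(p\Theta)-m\rho$. By the closing
conditions, $\chi$ is smooth in $e^\rho$ at $P_0$, and $\chi+(m+1)\rho$ is
smooth in $e^{-\rho}$ at $D_\infty$. By \eqref{ric}, $\widehat\omega(t)$
has the form \eqref{calabi}, with potential
$\widehat\varphi=\varphi(\cdot,0)+t\chi$ and with the stated $a_k(t)$ and
$B(t)$.

We claim that $\phi$ depends only on $\rho$ and $t$. Smooth functions on
$X$ that depend only on $\rho$ correspond to smooth $U(m)$-invariant
functions on a fiber $F\cong\BC P^m$. For these the equation reads
\[
\phi_t=\log\frac{(\widehat\omega(t)|_F+\ddbar\phi)^m}{(\omega(0)|_F)^m}
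+\sum_{k=1}^rn_k\log
\frac{a_k(t)+q_k(\widehat\varphi_\rho+\dd_\rho\phi)}{d_k|_{t=0}}.
\]
Here $\widehat\varphi_\rho$ is a smooth function on $F$, and $\dd_\rho$,
which is half the radial Euler field, is a smooth vector field on $F$. So
this is a $U(m)$-invariant, strictly parabolic equation on the compact
manifold $F$. From invariant data it has a unique short-time solution,
which is therefore invariant and gives a solution on $X$. By uniqueness
on $X$, the claim persists for a short time beyond any time at which it
holds. It is also a closed condition, so it holds on $[0,T)$.

Thus $\omega(t)$ is Calabi-symmetric with
$\varphi=\widehat\varphi+\phi$. The smoothness of $\phi$ on
$X\times[0,T)$ gives the closing conditions, smoothly in $t$. Finally
$\varphi_t=\log(p\Theta)-m\rho$, and differentiating in $\rho$ gives
\eqref{xt}.
\end{proof}

We rescale by $B(t)$, so that the moment interval becomes $[0,1]$. Define
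\[
y=\frac xB,\qquad s=\int_0^t\frac{d\tau}{B(\tau)},\qquad
\Psi=\frac\Theta B,\qquad A_k=\frac{a_k}B,\qquad
D_k=\frac{d_k}B=A_k+q_ky.
\]
Then $\omega/B$ is Calabi-symmetric with $(y,\Psi,D_k)$ in place of
$(x,\Theta,d_k)$, and $H_k=q_k\Psi/D_k$. We regard all quantities as
functions of $(y,s)\in[0,1]\times[0,S)$, where $S\leq\infty$ corresponds
to $t=T$. A prime denotes $\dd_y$, and a dot or a subscript $s$ denotes
$\dd_s$ at fixed $y$. Put
\[
\ell=m-(m+1)y,\qquad G=\sum_{k=0}^r\frac{n_kq_k}{D_k},
\]
so that $\Psi G=\sum_kn_kH_k$, and define $u$ by
\begin{equation}\label{udef}
\Psi u=\ell-\Psi'-\sum_{k=0}^rn_kH_k.
\end{equation}

\begin{lemma}\label{reduced}
The function $u$ is smooth on $[0,1]\times[0,S)$, and for $0<y<1$,
\begin{equation}\label{conservation}
(1/\Psi)_s=u'.
\end{equation}
Equivalently,
\begin{equation}\label{Psis}
\Psi_s=\Psi\Psi''+(\ell-\Psi')\Psi'+(m+1)\Psi+\Psi^2G'.
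\end{equation}
\end{lemma}

\begin{proof}
By \eqref{bc}, the right side of \eqref{udef} is smooth on $[0,1]$. It
equals $m-1-(m-1)=0$ at $y=0$ and $-1+1=0$ at $y=1$. Since $\Psi$ has
simple zeros at these points, $u$ is smooth.

At fixed $\rho$, \eqref{xt} gives $B\,\dd_ty=\dd_tx+(m+1)y=-\Psi u$, and
we have $\dd_\rho y=\Psi$. As a function of $(y,s)$, therefore, $\rho$
satisfies $\rho'=1/\Psi$ and $\rho_s=u$. Equality of mixed partial
derivatives is \eqref{conservation}. Expanding $\Psi_s=-\Psi^2u'$ gives
\eqref{Psis}.
\end{proof}

\subsection{Bounds for the Metric Coefficients}

The letter $C$ denotes constants that depend only on the data of
Section~\ref{bundle} and on $\omega(0)$. Set
\[
\mu=\frac{B(t)}{T-t}=m+1+\frac{B(T)}{T-t}.
\]
Since $B(T)\geq0$, the function $\mu$ is nondecreasing and at least $2$.
Theorem~\ref{main} is equivalent to the bound
$|\Rm(\omega/B)|\leq C\mu$.

The functions $a_k(t)$ and $b_k(t)$, $k\geq1$, are affine and positive on
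$[0,T)$. Each is therefore at least $(T-t)/T$ times its initial value.
Since $d_k$ lies between $a_k$ and $b_k$,
\begin{equation}\label{Dk}
0<\frac1{D_k}\leq C\mu\qquad(k=1,\dots,r).
\end{equation}

\begin{prop}\label{barrier}
There is a constant $\Lambda$ such that $\Psi\leq\Lambda\min\{y,1-y\}$
and $|H_k|\leq\Lambda$ for $k=0,\dots,r$.
\end{prop}

\begin{proof}
The quotients $\Psi/y$ and $\Psi/(1-y)$ are smooth on $[0,1]\times[0,S)$
and take only the values $0$ and $1$ at the endpoints. Choose
$\Lambda>m$ larger than both at $s=0$. Suppose that one of them reaches
$\Lambda$ for the first time. This happens at an interior point, where
$\Psi_s\geq0$ and $\Psi''\leq0$. At that point either $\Psi=\Lambda y$
and $\Psi'=\Lambda$, or $\Psi=\Lambda(1-y)$ and $\Psi'=-\Lambda$. Since
$G'\leq0$, equation \eqref{Psis} gives, respectively,
\[
\Psi_s\leq\Lambda(m-\Lambda)<0\qquad\text{or}\qquad
\Psi_s\leq\Lambda(1-\Lambda)<0.
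\]
This contradiction proves the first assertion. The second follows because
$D_k$ is nonnegative on $[0,1]$ and affine with slope $q_k$, so that
$D_k\geq|q_k|\min\{y,1-y\}$.
\end{proof}

\section{Proof of the Type~I Estimate}\label{typeI}

\subsection{Two Evolution Equations}

Define
\[
v=\Psi u'+\ell u,\qquad
Q=-G_s=\sum_{k=1}^r\frac{n_kq_k\dot A_k}{D_k^2}.
\]
The singular term $(m-1)/y$ of $G$ does not depend on $s$, so it is
absent from $Q$. Both $v$ and $Q$ are smooth on $[0,1]\times[0,S)$.

\begin{lemma}\label{evolution}
On $[0,1]\times[0,S)$,
\begin{align}
u_s&=\Psi u''+(\Psi'+\ell)u'+Q,\label{us}\\
v_s&=\Psi v''+\ell v'-(v-\ell u)^2+(m+1)v+\Psi Q'+\ell Q.\label{vs}
\end{align}
\end{lemma}

\begin{proof}
By continuity we may assume $0<y<1$. Write \eqref{udef} as
\[
u=\frac\ell\Psi+\Bigl(\log\frac1\Psi\Bigr)'-G.
\]
Differentiating in $s$ and using \eqref{conservation}, we get
$u_s=\ell u'+(\Psi u')'+Q$, which is \eqref{us}. Since $\ell'=-(m+1)$,
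this can also be written $u_s=v'+(m+1)u+Q$. Hence
\begin{align*}
v_s&=\Psi_su'+(\Psi\dd_y+\ell)u_s\\
&=-(\Psi u')^2+(\Psi v''+\ell v')+(m+1)v+(\Psi Q'+\ell Q),
\end{align*}
and $\Psi u'=v-\ell u$.
\end{proof}

\begin{rmk}\label{potential}
The function $f=m\rho-\log(p\Theta)-(m+1)\varphi/B$ is a Ricci potential
in the following sense: by \eqref{ric}, $\ddbar f$ differs from
$\Ric(\omega)-(m+1)\omega/B$ by a linear combination of
$\omega_1,\dots,\omega_r$. One has $u=f'$, and $v=\Delta f+|\dd f|^2$ in
the metric $\omega/B$. This explains the choice of $u$ and $v$ but is not
used below.
\end{rmk}

\subsection{The First-Order Estimate}

\begin{prop}\label{ubound}
$|u|\leq C\mu$.
\end{prop}

\begin{proof}
The coefficient $\Psi'+\ell$ equals $m+1$ at $y=0$ and $-2$ at $y=1$, so
Lemma~\ref{mp} applies to \eqref{us}. It remains to integrate $\max|Q|$
in time.

For $k\geq1$ let $\delta_k(s)=\min_yD_k=A_k+\min\{q_k,0\}$. The function
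$A_k=a_k/B$ is a quotient of affine functions of $t$, so it is monotone.
Thus $\dot\delta_k=\dot A_k$ does not change sign, and by \eqref{Dk},
\[
\int_0^s\max_y\frac{|\dot A_k|}{D_k^2}
=\int_0^s\frac{|\dot\delta_k|}{\delta_k^2}
=\left|\frac1{\delta_k(s)}-\frac1{\delta_k(0)}\right|\leq C\mu(s).
\qedhere
\]
\end{proof}

This already controls the functions that appear in the nonradial
curvature components.

\begin{lemma}\label{mixed}
For $0<y<1$, we have $|\Psi-y|\leq C\mu y^2$ and $|H_k'|\leq C\mu$ for
$k=0,\dots,r$.
\end{lemma}

\begin{proof}
We use \eqref{Dk} and Propositions~\ref{barrier} and~\ref{ubound}. For
$k\geq1$, eliminating $\Psi'$ by \eqref{udef} gives
\[
H_k'=\frac{q_k}{D_k}(\Psi'-H_k)
=\frac{q_k}{D_k}\Bigl(\ell-\sum_{j=0}^rn_jH_j-H_k\Bigr)-H_ku,
\]
which is bounded by $C\mu$. Next let $Z=\Psi-y$. Then \eqref{udef} reads
\[
Z'+\frac{m-1}yZ=E,\qquad
E=-(m+1)y-\Psi\Bigl(u+\sum_{k=1}^r\frac{n_kq_k}{D_k}\Bigr),
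\]
and $|E|\leq C\mu y$. Since $Z=0$ at $y=0$, we have
$Z=y^{1-m}\int_0^y\eta^{m-1}E(\eta,s)\,d\eta$. So $|Z|\leq C\mu y^2$, and
the equation then gives $|Z'|\leq C\mu y$. Finally,
$H_0'=Z'/y-Z/y^2$.
\end{proof}

\subsection{The Second-Order Estimate}

\begin{prop}\label{vbound}
$\Psi u'\leq C\mu$.
\end{prop}

\begin{proof}
We first bound the source in \eqref{vs}. For $k\geq1$,
\[
\dot A_k=\frac{da_k}{dt}+(m+1)A_k,\qquad 0<A_k\leq D_k+|q_k|.
\]
Thus $|\dot A_k|\leq C(1+D_k)$, and $|\dot A_k|/D_k^2\leq C\mu^2$ by
\eqref{Dk}. Together with Proposition~\ref{barrier}, this gives
\[
|\Psi Q'+\ell Q|
=\left|\sum_{k=1}^rn_kq_k(\ell-2H_k)\frac{\dot A_k}{D_k^2}\right|
\leq C\mu^2.
\]

Fix $s_1<S$, let $\mu_1=\mu(s_1)$, and let $M$ be the maximum of $v$ on
$[0,1]\times[0,s_1]$. On this rectangle $\mu\leq\mu_1$, so
$|\ell u|\leq C\mu_1$ by Proposition~\ref{ubound}. If $M$ is attained at
$s=0$, then $M\leq C$. If it is attained at $y=0$ or $y=1$, where
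$\Psi=0$, then $M=\ell u\leq C\mu_1$. Otherwise $v_s\geq0$, $v'=0$ and
$v''\leq0$ at the maximum point, and \eqref{vs} yields
\[
(M-\ell u)^2\leq(m+1)M+C\mu_1^2.
\]
Again $M\leq C\mu_1$. Hence $\Psi u'=v-\ell u\leq C\mu_1$ at time $s_1$.
\end{proof}

\subsection{The Full Curvature Tensor}

\begin{proof}[Proof of Theorem~\ref{main}]
We know from Proposition~\ref{flow} that $T<\infty$. Apply
Lemma~\ref{curv} to $\widetilde\omega=\omega/B$ at a point of $X_0$, and
denote the components by $\widetilde R$. We claim that all of them, except
possibly $\widetilde R_{w\bar ww\bar w}=-\Psi''$, are bounded by $C\mu$.

For $\widetilde R_{w\bar w\alpha\bar\beta}$ this is Lemma~\ref{mixed}. If
$\alpha,\beta,\gamma,\nu$ all belong to $N_0=\BC P^{m-1}$, then
$\widehat R_{\alpha\bar\beta\gamma\bar\nu}
=\delta_{\alpha\beta}\delta_{\gamma\nu}
+\delta_{\alpha\nu}\delta_{\gamma\beta}$, so
\[
\widetilde R_{\alpha\bar\beta\gamma\bar\nu}
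=\frac{y-\Psi}{y^2}(\delta_{\alpha\beta}\delta_{\gamma\nu}
+\delta_{\alpha\nu}\delta_{\gamma\beta}),
\]
and Lemma~\ref{mixed} applies again. In all other cases, each term of
$\widetilde R_{\alpha\bar\beta\gamma\bar\nu}$ is a bounded multiple of
$1/D_k$ or of $H_j/D_k$ with $k\geq1$. These are controlled by \eqref{Dk}
and Proposition~\ref{barrier}. The claim follows, and so
\begin{equation}\label{reduction}
|\Rm(\widetilde\omega)|\leq C(|\Psi''|+\mu),\qquad
|R(\widetilde\omega)+\Psi''|\leq C\mu.
\end{equation}

By \eqref{Rlower}, $R(\widetilde\omega)=B\,R(\omega)\geq-C$. Hence
$\Psi''\leq C\mu$. For the opposite bound, differentiate \eqref{udef} in
$y$, and then use \eqref{udef} to eliminate $\Psi'$:
\[
-\Psi''=m+1+\sum_{k=0}^rn_kH_k'+\Psi u'
+\Bigl(\ell-\sum_{k=0}^rn_kH_k\Bigr)u-\Psi u^2.
\]
The last term is nonpositive. The others are at most $C\mu$, by
Lemma~\ref{mixed} and Propositions~\ref{barrier}, \ref{ubound}
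and~\ref{vbound}. Thus $|\Psi''|\leq C\mu$, and \eqref{reduction} gives
\[
|\Rm(\omega(t))|=\frac{|\Rm(\widetilde\omega)|}{B}
\leq\frac{C\mu}B=\frac C{T-t}
\]
on $X_0$. Since $X_0$ is dense, the same bound holds on $X$.
\end{proof}

\end{document}
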